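\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\I}{{\bf 1}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\bi}{{\mathbf i}}

\begin{document}

\title{On solving the Ornstein-Zernike equation for\\
stationary cluster processes by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Last and Ziesche solved the Ornstein-Zernike equation (OZE) for
stationary cluster processes with finite mean cluster size by combining Palm
calculus with Wiener's inversion theorem. We give a short, self-contained proof
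of their result which quotes no inversion theorem. One weighted $L^2$ estimate
shows that the homogeneous equation has no non-zero bounded solution. An
integrable solution of the OZE is then obtained by duality. For the random
connection model the argument does not even need the Fourier transform.
\end{abstract}

\begin{flushleft}
\textbf{Key words:} Ornstein-Zernike equation, pair-connectedness function,
cluster process, mass transport, Liouville property, random connection model
\newline
\textbf{MSC (2020):} Primary: 60K35, 60G55; Secondary: 45E10
\end{flushleft}

\section{Introduction}\label{secintro}

The convolution equation named after Ornstein and Zernike \cite{OZ14} defines
the direct correlation function of a fluid in terms of the total one. Its
counterpart for connection probabilities has long been used by physicists to
study continuum percolation; see \cite{Con77}. Since the definition is
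implicit, one has to prove that the equation can be solved. This was done by
Last and Ziesche \cite{LZ17}. Our purpose is to give a simpler proof.

As an example, take a stationary Poisson process on $\R^d$ of intensity
$\gamma$ and join any two points at distance at most one. Let $P(x)$ be the
probability that two extra points at $0$ and $x$ lie in the same cluster. The
{\em Ornstein-Zernike equation} (OZE) asks for an integrable function $Q$ with
\begin{align}\label{OZ1}
P(x)=Q(x)+\gamma\int Q(x-z)P(z)\,dz,\quad x\in\R^d.
\end{align}
The mean cluster size is $1+\gamma\int P(x)\,dx$. As long as it is below $2$,
equation \eqref{OZ1} is solved by iteration. The main theorem of \cite{LZ17}
(Theorem 2.1; we use the numbering of the arXiv version) only requires it to be
finite. Moreover, it allows for general stationary point processes and
clustering rules, subject to a non-degeneracy condition.

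The proof in \cite{LZ17} introduces the point process of cluster centres,
passes between two Palm measures with Neveu's exchange formula, and finds that
$1+\gamma\hat P$ has no zeros. The integrability of $Q$ is then supplied by
Wiener's theorem \cite{Wiener32} on inverses in a convolution algebra.

In Section \ref{secOZ} we prove the theorem in three short steps, in terms of
the operator $Tf:=f+\gamma P\ast f$. First, moving the origin to a uniformly
chosen point of its cluster shows that $\|Tf\|_2\ge c\|f\|_2$ for some $c>0$.
Second, if $u$ is bounded and $Tu=0$, we apply this inequality to $u$ times a
slowly decaying exponential and get $u=0$. Third, by duality $T$ has dense
range in $L^1$. So \eqref{OZ1} has an approximate solution, and a geometric
series makes it exact. The process of centres and Wiener's theorem are not
used. From analysis we need, apart from basic integration theory, the theorems
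of Riemann-Lebesgue, Plancherel and Hahn-Banach. In Section \ref{secrcm} we see
that for the random connection model the first two can be dropped as well. We
also make explicit that $P$ has to be bounded for $Q$ to be bounded, which is
tacit in \cite{LZ17}; see Remark \ref{rbounded}.

The ingredients have a history. The idea of writing $1+\gamma\hat P$ as a mean
square is taken from \cite{LZ17}, and our formula \eqref{square} also follows
from Propositions 2.3 and 2.5 there. Positive definiteness of connection
probabilities on a lattice goes back to \cite{AN84}. The change of origin is an
instance of the mass-transport principle; see \cite{Mecke67,BLPS99}. Commuting
an operator with slowly varying cut-off functions is the device of Sj\"ostrand
\cite{Sj95} for theorems of Wiener type (see also \cite{GPT22}), and it
underlies Shnol's theorem in spectral theory \cite[Chapter 2]{CFKS87}. We need
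only a qualitative form of it, because duality does the rest, as it does in the
textbook treatment of Wiener's Tauberian theorem \cite[Chapter 9]{Rudin91}.
Correcting an approximation by a geometric series is standard, and is also part
of Newman's elementary proof \cite{Newman75} of Wiener's theorem for Fourier
series. Our last two steps thus amount to a direct proof of the case of
Wiener's theorem quoted in \cite{LZ17}. For the random connection model,
explicit expansions of $Q$ were later obtained in \cite{HHLM19} and
\cite{JKM23}, under extra conditions on the model or on the intensity. We know
of no earlier proof of the general theorem other than the original one.

\section{The Ornstein-Zernike equation}\label{secOZ}

We work in the setting of \cite[Section 2]{LZ17}. The probability space
$(\Omega,\mathcal{A},\P)$ carries a measure preserving flow
$\{\theta_x:x\in\R^d\}$, and $\eta$ is an invariant point process on $\R^d$ with
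intensity $\gamma\in(0,\infty)$ and pair correlation function $\rho$. Its one-
and two-point Palm probability measures are $\P^0$ and $\P^{0,x}$, and $\E^0$
is expectation under $\P^0$. The defining formulas are recalled in the Appendix.

Let $\tau\colon\Omega\times\R^d\to\R^d$ be measurable with
$\tau(\theta_y\omega,x-y)=\tau(\omega,x)-y$ for all $\omega,x,y$. The
{\em clusters}
\begin{align*}
C(x):=\{y\in\eta:\tau(y)=\tau(x)\},\quad x\in\eta,
\end{align*}
form a partition of $\eta$. Writing $C:=\{y\in\eta:\tau(y)=\tau(0)\}$, we have
\begin{align}\label{shift}
C\circ\theta_x=C(x)-x,\quad x\in\eta.
\end{align}
The (weighted) {\em pair-connectedness function} is
$P(x):=\rho(x)\P^{0,x}(x\in C)$. By \eqref{twopoint},
\begin{align}\label{density}
\E^0\sum_{x\in C}h(x)=h(0)+\gamma\int h(x)P(x)\,dx
\end{align}
for measurable $h\colon\R^d\to[0,\infty)$. The two hypotheses of \cite{LZ17} are
\begin{align}
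&\E^0|C|<\infty,\label{mean}\\
&\P^0\bigg(\sum_{x\in C}e^{\bi wx}\ne 0\bigg)>0,\quad w\in\R^d,\label{nozero}
\end{align}
where $|C|$ is the cardinality of $C$ and $wx$ is the scalar product.

We write $L^1$ and $L^2$ for the real Lebesgue spaces on $\R^d$, and $L^\infty$
for the bounded measurable functions with the supremum norm. Recall that
$\|f\ast g\|_p\le\|f\|_1\|g\|_p$ for $p\in\{1,2,\infty\}$. Taking $h\equiv1$ in
\eqref{density} shows that \eqref{mean} is equivalent to $P\in L^1$. Then
\begin{align*}
Tf:=f+\gamma P\ast f
\end{align*}
defines a bounded operator on each of the three spaces, and the OZE reads
$TQ=P$.

\begin{theorem}[Last and Ziesche]\label{tOZ}
Under \eqref{mean} and \eqref{nozero} there is a $Q\in L^1$, unique up to null
sets, such that almost everywhere
\begin{align}\label{OZ}
P=Q+\gamma Q\ast P.
\end{align}
If $P$ is bounded, then exactly one $Q\in L^1\cap L^\infty$ satisfies \eqref{OZ}
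everywhere.
\end{theorem}

\begin{remark}\label{rbounded}\rm
In \cite{LZ17} the conclusion $Q\in L^1\cap L^\infty$ is stated without a
condition on $P$, but $\|P\|_\infty<\infty$ is used in the last line of the
proof. Nothing is lost by assuming it, since a bounded solution forces
$P\le(1+\gamma\|P\|_1)\|Q\|_\infty$. It holds whenever $\rho$ is bounded, but it
does not follow from \eqref{mean} and \eqref{nozero}. Indeed, replace each
point $z$ of a unit rate Poisson process by a cluster $\{z,z+Y_z\}$, where the
$Y_z$ are independent copies of a vector $Y$ with an even, essentially unbounded
density $k$. Then $\gamma=2$, $\rho=1+k/2$, and under $\P^0$ the cluster $C$ is
distributed as $\{0,Y\}$. For each $w$ we have $1+e^{\bi wY}\ne0$ almost surely.
So both hypotheses hold, while $P=k/2$ almost everywhere.
\end{remark}

Two lemmas and a proposition precede the proof of the theorem. We assume
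\eqref{mean} throughout. The first lemma says that the origin may be replaced
by a uniformly chosen point of its cluster.

\begin{lemma}\label{lroot}
For every bounded measurable $h\colon\R^d\to\mathbb{C}$,
\begin{align}\label{root}
h(0)+\gamma\int h(x)P(x)\,dx=\E^0\frac{1}{|C|}\sum_{x,z\in C}h(x-z).
\end{align}
\end{lemma}
\emph{Proof:} Let $B:=[0,1]^d$ and let $f\colon\bN(\R^d)\to[0,\infty)$ be
measurable. Sum $\I\{y\in B\}f(C(y)-y)$ over all ordered pairs $(x,y)$ of points
in a common cluster, including $x=y$. The two orders of summation give, with
$z=y-x$,
\begin{align*}
\sum_{y\in\eta\cap B}|C(y)|\,f(C(y)-y)
=\sum_{x\in\eta}\ \sum_{z\in C(x)-x}\I\{x+z\in B\}f(C(x)-x-z).
\end{align*}
Take expectations, using \eqref{shift} and the Campbell formula \eqref{campbell}
on both sides. Since $\int\I\{x+z\in B\}\,dx=1$, this yields
\begin{align*}
\E^0|C|f(C)=\E^0\sum_{z\in C}f(C-z).
\end{align*}
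For $h\ge0$ choose $f(A):=|A|^{-1}\sum_{x\in A}h(x)$ if $0<|A|<\infty$, and
$f(A):=0$ otherwise. By \eqref{density} we obtain \eqref{root}. The general case
follows by linearity.\qed

\begin{lemma}\label{llower}
Under \eqref{nozero} there is a $c>0$ such that
\begin{align}\label{lower}
\|Tf\|_2\ge c\|f\|_2,\quad f\in L^2.
\end{align}
\end{lemma}
\emph{Proof:} Let $\hat P(w):=\int e^{\bi wx}P(x)\,dx$. By \eqref{root} with
$h(x)=e^{\bi wx}$,
\begin{align}\label{square}
1+\gamma\hat P(w)=\E^0\frac{1}{|C|}\bigg|\sum_{x\in C}e^{\bi wx}\bigg|^2,
\quad w\in\R^d.
\end{align}
This continuous function of $w$ is strictly positive by \eqref{nozero}, and it
tends to $1$ at infinity by the Riemann-Lebesgue lemma. Hence its infimum $c$ is
positive. As $\widehat{Tf}=(1+\gamma\hat P)\hat f$, Plancherel's theorem gives
\eqref{lower}.\qed

\bigskip
The main step is the following Liouville property.

\begin{proposition}\label{pliouville}
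Suppose that \eqref{lower} holds for some $c>0$. If $u\in L^\infty$ and $Tu=0$
almost everywhere, then $u=0$ almost everywhere.
\end{proposition}
\emph{Proof:} Let $\psi(x):=e^{-\varepsilon\|x\|}$, where $\|x\|$ is the
Euclidean norm. By dominated convergence we can fix $\varepsilon>0$ so small
that
\begin{align*}
\delta:=2\gamma\int(1-\psi(z))P(z)\,dz<c.
\end{align*}
Put $\psi_y(x):=\psi(x+y)$ and
$M:=\sup_{y\in\R^d}\|\psi_yu\|_2\le\|\psi\|_2\|u\|_\infty<\infty$. By the
triangle inequality, the smaller of the numbers $\psi_y(x)$ and $\psi_{y+z}(x)$
is at least $\psi(z)$ times the larger. Hence
$|\psi_y-\psi_{y+z}|\le(1-\psi(z))(\psi_y+\psi_{y+z})$, and so
\begin{align}\label{slow}
\|(\psi_y-\psi_{y+z})u\|_2\le2(1-\psi(z))M.
\end{align}
Since $u=-\gamma P\ast u$, we have for almost all $x$
\begin{align*}
T(\psi_yu)(x)=\gamma\int\big(\psi_y(x-z)-\psi_y(x)\big)u(x-z)P(z)\,dz.
\end{align*}
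Now \eqref{lower}, Minkowski's integral inequality and \eqref{slow} give
\begin{align*}
c\|\psi_yu\|_2\le\|T(\psi_yu)\|_2
\le\gamma\int\|(\psi_y-\psi_{y+z})u\|_2\,P(z)\,dz\le\delta M.
\end{align*}
Taking the supremum over $y$ we get $cM\le\delta M$. Thus $M=0$.\qed

\bigskip
\emph{Proof of Theorem \ref{tOZ}:} The subspace $T(L^1)$ is dense in $L^1$.
Otherwise the Hahn-Banach theorem would provide a $u\in L^\infty$, not almost
everywhere zero, such that
\begin{align*}
0=\int(Tf)(x)\,u(-x)\,dx=\int f(x)\,(Tu)(-x)\,dx,\quad f\in L^1,
\end{align*}
where the second equality is Fubini's theorem. Then $Tu=0$ almost everywhere,
which is excluded by Lemma \ref{llower} and Proposition \ref{pliouville}.

We can therefore choose $f\in L^1$ such that $r:=\gamma(Tf-P)$ satisfies
$\|r\|_1<1$. Let $Sv:=v-\gamma f\ast v$. Multiplying out, we find
\begin{align}\label{almost}
TSv=STv=v-r\ast v.
\end{align}
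This holds almost everywhere for $v\in L^1$ and everywhere for $v\in L^\infty$.
The series
\begin{align*}
g:=P+r\ast P+r\ast r\ast P+\cdots
\end{align*}
converges in $L^1$, and $g-r\ast g=P$. By \eqref{almost}, the integrable function
$Q:=Sg$ solves $TQ=P$. If $P$ is bounded, the series also converges uniformly.
Then $g$ and $Q$ are bounded and $TQ=P$ holds everywhere.

Finally, the difference $v$ of two solutions satisfies $Tv=0$, so that
$v=r\ast v$ by \eqref{almost}. Hence $\|v\|_p\le\|r\|_1\|v\|_p$ and $\|v\|_p=0$,
where $p=1$ for the first assertion and $p=\infty$ for the second.\qed

\begin{remark}\rm
Any integrable solution of \eqref{OZ} satisfies
$(1+\gamma\hat P)(1-\gamma\hat Q)=1$. In view of \eqref{square}, condition
\eqref{nozero} is therefore also necessary. At $w=0$ we recover the formula
$\E^0|C|=(1-\gamma\int Q(x)\,dx)^{-1}$ of \cite[Proposition 2.6]{LZ17}.
\end{remark}

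\section{The OZE for the random connection model}\label{secrcm}

The Fourier transform entered the proof only through Lemma \ref{llower}. When
isolated points occur, that lemma has a direct proof with an explicit constant.

\begin{lemma}\label{lsingle}
Under \eqref{mean}, inequality \eqref{lower} holds with $c=\P^0(|C|=1)$.
\end{lemma}
\emph{Proof:} For $f\in L^2$ apply \eqref{root} to $h(x):=\int f(y)f(y-x)\,dy$.
This gives
\begin{align*}
\int f(y)(Tf)(y)\,dy=\E^0\frac{1}{|C|}\bigg\|\sum_{x\in C}f(\cdot-x)\bigg\|_2^2
\ge\P^0(|C|=1)\|f\|_2^2.
\end{align*}
The left-hand side is at most $\|f\|_2\|Tf\|_2$.\qed

\bigskip
Let $\varphi\colon\R^d\to[0,1]$ be even and measurable with
$m_\varphi:=\int\varphi(x)\,dx<\infty$. In the {\em random connection model} the
vertices form a stationary Poisson process of intensity $t>0$, and each pair
$\{x,y\}$ of vertices is joined independently with probability $\varphi(x-y)$.
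By the Mecke equation \cite[Theorem 4.4]{LP17} we have $\rho\equiv1$, and the
Palm versions of the graph arise by adding vertices, which are joined to the
others by the same rule. Let $P_t(x)$ be the probability that added vertices at
$0$ and $x$ are connected by a path.

\begin{corollary}\label{crcm}
Suppose that the component of an added vertex at the origin has finite mean
size. Then exactly one $Q_t\in L^1\cap L^\infty$ satisfies
$P_t=Q_t+tQ_t\ast P_t$.
\end{corollary}
\emph{Proof:} Almost surely all components are finite. They are the clusters
obtained by letting $\tau(x)$ be the lexicographically first point in the
component of $x$ (and $\tau(x):=x$ if $x$ lies in no finite component). Then
$P=P_t\le1$. The degree of the origin is Poisson distributed with mean
$tm_\varphi$, so Lemma \ref{lsingle} gives \eqref{lower} with
$c=e^{-tm_\varphi}$. The proof of Theorem \ref{tOZ} now applies.\qed

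\bigskip
This is Theorem 4.2 of \cite{LZ17}. There the hypothesis is phrased as
subcriticality of $t$, and the finiteness of the mean is taken from
\cite[Theorem 6.2]{MR96}.

\section{Appendix: Palm distributions}

We record the two definitions used above; see \cite[Appendix]{LZ17} and
\cite{LP17} for background. Let $(\Omega,\mathcal{A})$ be a Borel space. A
measure preserving flow is a family of maps $\theta_x\colon\Omega\to\Omega$,
jointly measurable in $(\omega,x)$, which preserve $\P$ and satisfy
$\theta_0=\mathrm{id}$ and $\theta_x\circ\theta_y=\theta_{x+y}$. A point process
$\eta$ is a random element of the space $\bN(\R^d)$ of locally finite subsets of
$\R^d$. It is invariant if $\eta\circ\theta_x=\eta-x$ for all $x$, and its
intensity is then $\gamma:=\E|\eta\cap[0,1]^d|$.

For $0<\gamma<\infty$ the Palm probability measure $\P^0$ is characterized by the
refined Campbell formula
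\begin{align}\label{campbell}
\int\sum_{x\in\eta(\omega)}F(\theta_x\omega,x)\,\P(d\omega)
=\gamma\iint F(\omega,x)\,dx\,\P^0(d\omega)
\end{align}
for measurable $F\colon\Omega\times\R^d\to[0,\infty]$. In particular
$\P^0(0\in\eta)=1$.

The process has pair correlation function $\rho$ if its second factorial moment
measure is locally finite with Lebesgue density $\gamma^2\rho(y-x)$. The
probability measures $\P^{0,x}$ are then defined by the disintegration
\begin{align}\label{twopoint}
\int\sum_{x\in\eta(\omega)\setminus\{0\}}F(\omega,x)\,\P^0(d\omega)
=\gamma\iint F(\omega,x)\,\P^{0,x}(d\omega)\,\rho(x)\,dx.
\end{align}

\end{document}
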